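\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varrho}
\newcommand{\tp}{\tilde\phi}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\bP}{\mathbf P}
\newcommand{\db}{\,d\mathsf b}
\newcommand{\av}{\operatorname{av}_e}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[VPB/VPL system in Lipschitz domains]{The Vlasov-Poisson-Boltzmann/Landau system in Lipschitz domains: large equilibria and large solutions}
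\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-cutoff Vlasov-Poisson-Boltzmann system and the Vlasov-Poisson-Landau system, Coulomb case included, in an arbitrary bounded Lipschitz domain with specular reflection and an arbitrary bounded background charge. The electric field is then unbounded in general, and the thermal equilibria at rest can be far from constant. We prove that each of these equilibria is asymptotically stable under bounded measurable perturbations with a polynomial tail, for all $\gamma\in(-3,1]$ and $s\in(0,1)$ in the Boltzmann case and all $\gamma\in[-3,1]$ in the Landau case. We also prove that every uniformly bounded solution obeying the $H$-theorem relaxes to the equilibrium with the same conserved quantities, at the perturbative rate. No smallness, smoothness or lower bound is assumed for this. For $\gamma\le0$ we construct global solutions of arbitrarily large amplitude. The proof treats the wall as a force and runs a De Giorgi iteration on compensated integrability. A single velocity weight replaces the semigroup method.
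\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Models and equations}
Consider a plasma in a bounded domain $\Omega\subset\R^3$. The set of species is $\mathcal S=\{+,-\}$ or $\mathcal S=\{+\}$, the charges are $q_\pm=\pm1$, and a bar denotes the sum over species, as in $\bar F=\sum_iF_i$. Given a background charge $\rho_b\in L^\infty(\Omega)$, the Vlasov-Poisson-Boltzmann (VPB) and Vlasov-Poisson-Landau (VPL) systems for $F_i(t,x,v)\ge0$ read
\begin{gather}
\pa_tF_i+v\cdot\na_xF_i-q_i\na_x\phi\cdot\na_vF_i=Q(\bar F,F_i),\qquad F(0)=F_0,\label{vp}\\
-\Delta_x\phi=\sum_iq_i\int_{\R^3}F_i\,dv-\rho_b,\qquad \pa_n\phi|_{\pa\Omega}=0,\qquad\int_\Omega\phi\,dx=0,\label{poisson}\\
F_i(t,x,R_xv)=F_i(t,x,v)\ \text{ for }x\in\pa\Omega,\qquad R_xv=v-2(v\cdot n)n,\label{spec}
\end{gather}
where $n$ is the outer normal. In the VPB system,
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,(G'_*F'-G_*F)\,d\sigma dv_*,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
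\]
With $\cos\theta=\sigma\cdot\frac{v-v_*}{|v-v_*|}$, we assume:
\begin{itemize}
\item[\bf(A1)] $B=|v-v_*|^\gamma b(\cos\theta)$ with $-3<\gamma\le1$, and $b$ vanishes for $\theta>\pi/2$;
\item[\bf(A2)] $\sin\theta\,b(\cos\theta)\sim\theta^{-1-2s}$ on $(0,\pi/2]$, with $0<s<1$.
\end{itemize}
No relation between $\gamma$ and $s$ is imposed. In the VPL system we set $s=1$ and
\[
Q(G,F)=\na_v\cdot\int_{\R^3}\Phi(v-v_*)(G_*\na F-F\na G_*)\,dv_*,\qquad\Phi(z)=|z|^{\gamma}(|z|^2I-z\otimes z),\quad-3\le\gamma\le1 .
\]

\subsection{Reformulation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. We fix a thermal equilibrium at rest, with temperature scaled to one:
\[
F^\infty_i=\vr_i(x)\mu(v),\qquad\vr_i=c_ie^{-q_i\phi_\infty},\qquad c_i>0,
\]
where $\phi_\infty\in H^1\cap L^\infty$ solves \eqref{poisson} with $F=F^\infty$. Neither $\rho_b$ nor $\phi_\infty$ has to be small. We put $\tp=\phi-\phi_\infty$.

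For given coefficients $(G,\phi)$, set
\[
\cT_i=\pa_t+v\cdot\na_x-q_i\na_x\phi\cdot\na_v,\qquad\cP_i=\cT_i-Q(G,\cdot),\qquad e_i=\tfrac12|v|^2+q_i\phi .
\]
Then \eqref{vp} is $\cP_iF_i=0$ with $G=\bar F$. Since $\cT_ie_i=q_i\pa_t\phi$, the field $\na_x\phi$ does not appear when $\cT_i$ acts on a function of $e_i$. We therefore define, for a fixed $k>10$,
\[
\mu_i=c_ie^{-q_i\phi}\mu,\qquad\om_i=\jp{2e_i}^{-k/2},\qquad g_i=F_i-\mu_i,
\]
where $\jp z=(1+|z|^2)^{1/2}$. When $G=\bar F$,
\begin{equation}\label{Pmu}
\cP_i\mu_i=-q_i\pa_t\phi\,\mu_i-Q(\bar g,\mu_i),\qquad|\cT_i\om_i|\lesssim|\pa_t\phi|\jp v^{-2}\om_i .
\end{equation}

\subsection{Domains}
Throughout, $\Omega$ is bounded and connected, and near each boundary point it lies on one side of a Lipschitz graph. We use three known facts.
\begin{itemize}
\item[\bf(D1)] There is a smooth vector field $X$ with $X\cdot n\ge1$ a.e.\ on $\pa\Omega$ \cite[Lemma 1.5.1.9]{Gri}.
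\item[\bf(D2)] There is $p\in(3,4]$ such that the solution operator of the Neumann problem maps the elements of $W^{1,p'}(\Omega)^*$ that vanish on constants boundedly into $W^{1,p}(\Omega)\subset L^\infty(\Omega)$ \cite{FMM,Zan}.
\item[\bf(D3)] On a bounded Lipschitz domain in any dimension, $\|u\|_{H^{-l}}\lesssim\|\na u\|_{H^{-l-1}}+\|u\|_{H^{-l-1}}$ for all integers $l\ge0$ \cite{Nec,AG}.
\end{itemize}
Let $\mathcal R$ be the space of infinitesimal rigid motions whose flow preserves $\Omega$ and $\rho_b$. It is trivial unless there is an axis of symmetry. We assume that $F_0$ has the same conserved quantities as $F^\infty$. With $f=F-F^\infty$, this means that at $t=0$
\begin{equation}\label{cons}
\iint f_i=0,\qquad\iint|v|^2\bar f+\int_\Omega\big(|\na\phi|^2-|\na\phi_\infty|^2\big)=0,\qquad\iint Z(x)\cdot v\,\bar f=0\quad(Z\in\mathcal R).
\end{equation}

\subsection{Notations}
We write $\|f\|_k=\max_i\|\jp v^kf_i\|_{L^\infty_{x,v}}$ and $[g]=\max_i\|g_i/\om_i\|_{L^\infty_{x,v}}$. In the velocity variable we use
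\[
|h|_\mu^2=\int h^2\mu\,dv,\qquad|h|_*^2=\int h^2\jp v^{\gamma-k}dv,\qquad|f|_\flat^2=\int f^2\jp v^{\gamma+k}dv,
\]
summed over species. Double bars $\|\cdot\|_\mu,\|\cdot\|_*,\|\cdot\|_\flat$ add the $L^2(\Omega)$ norm. For a function $H(v,v_*)$, in the Boltzmann and Landau cases respectively, let
\[
\Gamma(H)=\int_{\mathbb S^2}B\,\big(H(v',v_*')-H(v,v_*)\big)^2d\sigma,\qquad\Gamma(H)=2\big|\Phi(v-v_*)^{1/2}(\na_v-\na_{v_*})H\big|^2 .
\]
Put $\cD[W](H)=\iint W\,\Gamma(H)\,dvdv_*$. For functions $M,u$ of $v$, we have $\cD[MG_*](u)=\int\mathfrak d(M,u)\,dv$, where respectively
\[
\mathfrak d(M,u)=\iint BG_*'M'(u'-u)^2d\sigma dv_*,\qquad\mathfrak d(M,u)=2M(\Phi*G)\na u\cdot\na u .
\]
The adjoint of $Q(G,\cdot)$ is $Q^*(G)\psi=\int G_*\mathcal A\psi(v,v_*)\,dv_*$, and Taylor's formula gives in both cases
\begin{equation}\label{adj}
|\mathcal A\psi|\lesssim|v-v_*|^{\gamma+1}|\na\psi(v)|+|v-v_*|^{\gamma+2}\|\na^2\psi\|_{L^\infty}.
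\end{equation}

Let $\Sigma_\pm=\{(t,x,v):0<t<T,\ x\in\pa\Omega,\ \pm v\cdot n>0\}$ and $\psi^\sharp(t,x,v)=\psi(t,x,R_xv)$. For a function $w$ with initial value $w_0$, a function $w^\pa$ on $\Sigma_+$ and $\psi\in C_c^\infty([0,T)\times\R^6)$, set
\[
\cB_i(w,w^\pa;\psi)=-\iint w_0\psi(0)-\int_0^T\!\!\iint w\big(\cT_i\psi+Q^*(G)\psi\big)+\int_{\Sigma_+}(v\cdot n)\,w^\pa(\psi-\psi^\sharp).
\]
A \emph{profile of order $m$} is a function $\Lambda=\hat\Lambda(t,e_i)$, where $\hat\Lambda$ is smooth and $\pa_t^l\pa_e^j\hat\Lambda=O(e^{-m/2-j})$ as $e\to+\infty$ for all $l,j$. Here and in the next definition, bounds are locally uniform in $t$.

\begin{defn}\label{def}
A function $F\ge0$ with $\|F(t)\|_k$ bounded is a \emph{suitable solution of order $k$} on $[0,T)$ if, for $G=\bar F$, for $\phi$ given by \eqref{poisson} and for each $i$, the following hold.
\begin{itemize}
\item[\bf(S1)] There is $0\le F_i^\pa\lesssim\jp v^{-k}$ such that $\cB_i(F_i,F_i^\pa;\psi)=0$ for all $\psi$.
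\item[\bf(S2)] Let $\Lambda,M$ be profiles of order $m\in(10,k]$ with $M\gtrsim\jp v^{-m}$. Let $h=(F_i-\Lambda)/M$, and let $u$ be $h$, $\max(h,0)$ or $\min(h,0)$. Then there is $0\le w^\pa\lesssim\jp v^{-m}$ such that for all $\psi\ge0$
\begin{equation}\label{S2}
\cB_i(Mu^2,w^\pa;\psi)+\int_0^T\!\!\iint\psi\,\mathfrak d(M,u)\le-\int_0^T\!\!\iint\psi\,\big(2u\,\cP_i\Lambda+u^2\cP_iM\big).
\end{equation}
\end{itemize}
\end{defn}

Condition (S1) says that $F$ solves \eqref{vp} in the sense of distributions and has a trace satisfying \eqref{spec}. It implies that $F$ is weakly continuous in time and that $\pa_t\phi$ is bounded (Lemma \ref{Lpot}). Condition (S2) is the family of local energy inequalities that smooth solutions satisfy. By \eqref{adj} and a cutoff, test functions that are polynomials of degree at most two in $v$, or multiples of $\jp v$, are allowed.

\subsection{Main results}
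Constants may depend on $\Omega$, the collision kernel, $F^\infty$ and the weight exponents.

\begin{thm}[Global existence and large-time decay]\label{T1}
Let $k>10$. There are $\ve_0,\lambda,C>0$ with the following property. If $F_0\ge0$ satisfies \eqref{cons} and $\ve:=\|F_0-F^\infty\|_k\le\ve_0$, then \eqref{vp}--\eqref{spec} has a global suitable solution of order $k$ with $\sup_{t\ge0}\|F(t)-F^\infty\|_k\le C\ve$. Moreover,
\begin{equation}\label{decay}
\begin{aligned}
\|F(t)-F^\infty\|_k&\le C\ve\,e^{-\lambda t}&&\text{if }\gamma\ge0,\\
\|\jp v^{k/2}(F(t)-F^\infty)\|_{L^2_{x,v}}+\|\na_x\tp(t)\|_{L^2_x}&\le C\ve\,(1+t)^{-\frac{k-3}{2|\gamma|}}&&\text{if }\gamma<0 .
\end{aligned}
\end{equation}
\end{thm}

\begin{thm}[Relaxation of large solutions]\label{T2}
Let $10<m<k$. Let $F$ be a global suitable solution of order $k$ satisfying \eqref{cons} and
\begin{equation}\label{Hthm}
\sup_{t\ge0}\|F(t)\|_k<\infty,\qquad\sum_{i,j}\int_0^\infty\!\!\int_\Omega\cD[1]\big(\sqrt{F_iF_{j*}}\big)\,dxdt<\infty .
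\end{equation}
Then $\|F(t)-F^\infty\|_m\to0$ as $t\to\infty$. Moreover, \eqref{decay} holds with $m$ in place of $k$, and with a constant depending on $F$ in place of $C\ve$.
\end{thm}

\begin{thm}[Global solutions of large amplitude]\label{T3}
Let $\gamma\le0$, $10<m<k$ and $A>0$. There is $\ve_1>0$ such that every $F_0\ge0$ satisfying \eqref{cons}, $\|F_0\|_k\le A$ and $\|F_0-F^\infty\|_{L^1_{x,v}}\le\ve_1$ gives rise to a global suitable solution of order $m$ with $\sup_t\|F(t)\|_m\le C_A$. It obeys \eqref{decay} with $m$ in place of $k$ and $C_A$ in place of $C\ve$.
\end{thm}

\begin{rmk}
(1) Polyhedra with re-entrant edges, such as an L-shaped union of cubes, are covered. At an edge of opening $3\pi/2$, the field of a generic smooth charge grows like the distance to the power $-1/3$. It then belongs neither to $L^\infty_x$ nor to the space $H^2_x$ used in \cite{CDL}.

(2) The second quantity in \eqref{Hthm} is controlled by the total entropy production, so it is finite for every bounded solution that obeys the $H$-theorem. The first bound in \eqref{Hthm} is a genuine assumption. Vacuum is allowed in Theorems \ref{T2} and \ref{T3}.

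(3) Taking $\rho_b=0$ and $F_+=F_-$ gives the corresponding results for the non-cutoff Boltzmann and Landau equations without field.

(4) We do not prove uniqueness. The estimates of Theorem \ref{T1} hold, however, for every suitable solution that stays in a fixed neighborhood of $F^\infty$ (Theorem \ref{Tap}). Some constants come from compactness arguments and are not explicit.
\end{rmk}

\subsection{Strategies and ideas of the proof}
We first describe earlier work. Without boundary, the stability of the constant Maxwellian goes back to Guo, for VPB in \cite{G02} and for VPL in \cite{G12}. Backgrounds close to a constant were treated in \cite{DY}. Cao, Deng and Li \cite{CDL} combined the semigroup method of \cite{GMM} with macroscopic estimates to allow polynomial tails. Their theorem is our starting point. It concerns $H^2_{x,v}$ perturbations of the constant Maxwellian in a torus or a union of cubes, and for VPB it requires $s\ge1/2$ and $\gamma+2s>-1$.

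With angular cutoff, specular reflection on curved walls was treated in \cite{G10,KL} through the billiard flow. For the Landau equation in smooth domains we refer to \cite{GHJO,CM,OW}. Dong, Guo and Ouyang \cite{DGO} included the self-consistent field, near the constant Maxwellian. For the non-cutoff Boltzmann equation without field, Deng \cite{Deng} treated $C^3$ domains with inflow or Maxwell conditions, excluding pure specular reflection. Conditional bounds in domains are proved in \cite{OS,IL}, and Definition \ref{def} is in the spirit of \cite{IL}. We know of no published stability theorem for these systems with an unbounded field, or near a large non-constant equilibrium.

For large solutions, Desvillettes and Villani \cite{DV} obtained rates of convergence under uniform smoothness and a Gaussian lower bound. See \cite{GMM} for the exponential rate and \cite{Lee} for recent work at low regularity. The result closest to Theorem \ref{T2} is \cite[Theorem 1.2]{CM}, on the Landau equation without field in a smooth domain. It assumes a lower bound on the density and $L^1$ convergence to equilibrium. We assume neither.

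\subsubsection{The wall as a force}
In kinetic De Giorgi iterations \cite{GIMV,AMSY,CM,Deng}, the gain of integrability comes from velocity averaging or from the Kolmogorov kernel. Here we cannot flatten the wall, and the field is only in $L^p_x$ for some $p>3$. We use instead only the mass and momentum balance of a level function $w$. A specular wall creates no mass. It exerts a normal force, whose total size is controlled by the $(v\cdot n)^2$ trace estimate (cf.\ \cite{Mis}). Hence the space-time tensor $\int(1,v)\otimes(1,v)\,w\,dv$, extended by zero, has a finite divergence, and Serre's compensated integrability \cite{Se1,Se2} applies. If the level set has measure $U$, it gives
\[
\iint\Big(\int w\,dv\Big)^2dxdt\lesssim U^{\frac43-\frac1p}.
\]
The exponent exceeds one exactly when $p>3$, which is what (D2) provides. Ellipticity in $v$ is needed only at points $(t,x)$ where the level set is thin, and there it is automatic. This is why large solutions with vacuum can be treated. Large velocities are handled by barriers, as in \cite{SS}.

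\subsubsection{Comments on the weight}
The linearized operator is symmetric only for the Gaussian weight. We measure $g_i$ in $L^2(1/M_i)$, where $M_i=\mu_i+\delta\om_i$. In terms of $h=g/M$, the collision form splits exactly into the Gaussian form plus $\delta$ times the polynomial form. The defect of the latter is thus of size $\delta$, and the macroscopic estimate absorbs it. One may view this as Caflisch's decomposition \cite{Caf} performed on the weight. No velocity derivative falls on the solution, so $s<1/2$ causes no difficulty. Building the weights from $e_i$ develops the potential-dependent weights of \cite{G12,CDL}. The macroscopic estimate is proved by contradiction, as in \cite{G10}. A space-time Ne\v cas inequality (cf.\ \cite{AAMN}) replaces elliptic $H^2$ regularity.

\subsection{Organization of the paper}
Section \ref{sec2} contains the estimates on $Q$ and $\phi$ and the local existence theorem. Section \ref{sec3} contains the global estimates and the proofs of the three theorems.

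\section{Basic estimates}\label{sec2}

\subsection{Preliminaries on the Boltzmann/Landau operator}
Write $r=|v-z|$. In the Boltzmann case, let $d\mathsf b=2\pi b(\cos\theta)\sin\theta\,d\theta$ and $\tau=\tan\frac\theta2\in(0,1]$, so that $\int\tau^2\db<\infty$. For fixed $\theta$, the vectors $v'-v$ and $v_*'-v$ are orthogonal. Their lengths are $|v-v_*|\sin\frac\theta2$ and $|v-v_*|\cos\frac\theta2$, and their directions are uniformly distributed. This gives the usual changes of variables (cf.\ \cite{ADVW})
\begin{align}
\iint BH(v',v_*')\,d\sigma dv_*&=\iint\frac{r^\gamma}{\cos^{3+\gamma}\frac\theta2}\av H(v+\tau re,z)\db\,dz\label{reg}\\
&=\iint\frac{|v-u|^\gamma}{\sin^{3+\gamma}\frac\theta2}\av H\Big(u,v+\frac{|v-u|}\tau e\Big)\db\,du.\label{sing}
\end{align}
Here $\av$ is the mean over unit vectors $e$ orthogonal to $v-z$, respectively to $v-u$. In \eqref{sing}, the second argument $z$ of $H$ satisfies $|z-u|=|v-u|/\sin\frac\theta2$. Thus $Q(g,f)(v)=\int K_f(v,z)g(z)\,dz$, where in the two cases
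\begin{align*}
K_f(v,z)&=r^\gamma\int\Big(\cos^{-3-\gamma}\tfrac\theta2\,\av f(v+\tau re)-f(v)\Big)\db,\\
K_f(v,z)&=\Phi(v-z):\na^2f(v)+2(\gamma+3)r^\gamma f(v).
\end{align*}
For $\gamma=-3$, the factor $2(\gamma+3)r^\gamma$ means $8\pi\delta_{v=z}$, and in upper bounds this Dirac mass replaces $r^{-3}$ near $r=0$.

\begin{lem}\label{LQ}
Let $k>10$ and $\om=\jp{|v|^2+y}^{-k/2}$, with $y$ in a bounded subset of $\R$. There are $\nu,C>0$ such that the following hold uniformly in $y$, where $o(1)$ refers to $|v|\to\infty$.
\begin{itemize}
\item[(i)] If $|\na^jf|\le\jp v^{-k-j}$ for $j\le2$, then $|Q(g,f)|\le C\|g\|_k\jp v^{\gamma-k}$.
\item[(ii)] $Q(\mu,\om)=-(\nu+o(1))\jp v^{\gamma-k}$.
\item[(iii)] If $|g|\le\om$, then $|Q(g,\mu)|\le(\nu/7+o(1))\jp v^{\gamma-k}$.
\item[(iv)] $\big|\int\tilde h\,Q(\om h,\mu)\,dv\big|\le0.41\,\nu\,|h|_\diamond|\tilde h|_\diamond$, where $|h|_\diamond^2=|h|_*^2+C|h|_\mu^2$.
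\end{itemize}
\end{lem}

\begin{proof}
Let $\alpha=(k-3-\gamma)/2>3$. We begin with the Boltzmann case, and set
\[
\nu=\int\big(1-\cos^{2\alpha}\tfrac\theta2\big)\db,\qquad I_l=\int\sin^l\tfrac\theta2\db .
\]
For $x=\sin^2\frac\theta2\le\frac12$ we have $1-(1-x)^\alpha\ge1-(1-x)^3\ge\frac74x$. Hence
\begin{equation}\label{Il}
I_{2\alpha}\le\tfrac17\nu,\qquad I_\alpha\le\tfrac4{7\sqrt2}\nu<0.41\,\nu .
\end{equation}

(i) For $\tau r\le\jp v/2$ we apply Taylor's formula, in which $\av$ cancels the first-order term. The remaining angles have $\mathsf b$-measure $\lesssim r^2\jp v^{-2}$. Therefore $K_f$ is bounded by $Cr^\gamma(1+r^2\jp v^{-2})\jp v^{-k}$, apart from the gain term restricted to $\jp{v+\tau re}<\jp v/8$. The integral of this bound against $\jp z^{-k}$ is $O(\jp v^{\gamma-k})$. For the restricted gain term we use \eqref{sing}. There $|v-u|\sim\jp v$ and $|z|\gtrsim\jp v/\sin\frac\theta2$, so it contributes $O(I_{2\alpha}\jp v^{\gamma-k})$.

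(ii) By (i), it suffices to consider $z$ in a bounded set. Then
\[
|v+\tau re|^2=|v|^2+2\tau r\,z\cdot e+\tau^2r^2=(1+\tau^2+o(1))|v|^2 .
\]
The integrand of $K_\om$, divided by $\om(v)$, is $O(\tau^2)$ and tends to $\cos^{2\alpha}\frac\theta2-1$. Dominated convergence gives (ii).

(iii), (iv) We claim that, for $l>2$,
\begin{equation}\label{rowcol}
\int|K_\mu|\jp z^{-3-\gamma-l}dz\le(I_l+o(1))\jp v^{-3-l},\qquad\int|K_\mu|\jp v^ldv\le(I_l+o(1))\jp z^{\gamma+l},
\end{equation}
where the terms $o(1)$ are bounded and vanish at infinity. Let $K^+$ be the gain part of $K_\mu$ restricted to $\tau\jp r>1$. As in (i), $|K_\mu-K^+|\lesssim r^\gamma\jp r^2\mu^{1/2}(v)$, which contributes only to the terms $o(1)$.

For the first integral of $K^+$ we use \eqref{sing}. If $|u|\le|v|^{1/2}$, then $|v-u|=(1+o(1))|v|$ and $|z|\ge(1-o(1))|v|/\sin\frac\theta2$, which gives the main term. For all $u$, the restriction $\tau\jp r>1$ forces $\tau>\frac12$ or $|v-u|>\frac12$, so that $\jp z^{-1}\lesssim\jp u\sin\frac\theta2$. Hence the integral is locally bounded, and the region $|u|>|v|^{1/2}$ gives a rapidly decreasing term.

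By the pre-post collisional change of variables, the second integral of $K^+$ is at most
\[
\int\mu(u)|u-z|^\gamma\int_{\tau\jp{u-z}>1}\big(2\jp u+|z|\sin\tfrac\theta2\big)^l\db\,du\le\big((1+\eta)I_l+o(1)\big)\jp z^{\gamma+l}+C_\eta\jp z^{\gamma+2}
\]
for every $\eta>0$. This proves \eqref{rowcol}.

Since $\om\le\jp v^{-k}+C\jp v^{-k-2}$, (iii) follows from \eqref{Il} and the first bound with $l=2\alpha$ and $l=2\alpha+2$. For (iv), put $h_1=\jp v^k\om h$. By the Cauchy-Schwarz inequality, the square of the integral in (iv) is at most
\[
\iint|K_\mu|\,\tilde h(v)^2\jp v^{-\alpha}\jp z^{\alpha-k}\,dzdv\ \iint|K_\mu|\,h_1(z)^2\jp v^{\alpha}\jp z^{-\alpha-k}\,dvdz .
\]
We conclude by \eqref{rowcol} with $l=\alpha$ and the strict inequality in \eqref{Il}.

In the Landau case, (i) follows directly from the formula for $K_f$. Since $\operatorname{tr}\Phi=2r^{\gamma+2}$ and $\Phi(v-z)v\cdot v=\Phi(v-z)z\cdot z$, we obtain (ii) with $\nu=2(k-3-\gamma)$. Finally $|K_\mu|\lesssim r^\gamma\jp r^2\mu^{1/2}(v)$, so \eqref{rowcol} holds with $I_l=0$.
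\end{proof}

We use the standard coercivity estimate in local form. For the Boltzmann operator it follows from \cite{ADVW}, or from \cite[Appendix A]{IS}, applied to a cutoff of $h$. For the Landau operator it is the ellipticity of $\Phi*G$.

\begin{lem}\label{Lco}
For $A,R\ge1$ there are $R',C$ such that, if $0\le G\le A$ and $\int_{B_A}G\ge1/A$, then
\[
\|h\|_{H^s(B_R)}^2\le C\,\cD[1_{B_{R'}}(v)1_{B_A}(v_*)G_*](h)+C\|h\|_{L^2(B_{R'})}^2 .
\]
\end{lem}

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $R>1$ and $h=(h_i)$, set
\[
\Psi_R=\Big(1-\frac1R\Big)\chi\Big(\frac{|v|^2+|v_*|^2}{R^2}\Big)\mu\mu_*,\qquad D_R(h)=\sum_{i,j}\cD[\Psi_R](h_i+h_{j*}).
\]
Let $\bP$ be the orthogonal projection, for the norm $|\cdot|_\mu$, onto the families $(a_i+b\cdot v+c|v|^2)_{i\in\mathcal S}$.

\begin{lem}\label{Lmic}
Let $h_i\in H^s_{loc}$ and $|h|_*<\infty$.
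\begin{itemize}
\item[(i)] We have $|\int h_iQ(\mu h_j,\mu)|\lesssim|h|_*^2$. With $o_R(1)\to0$ as $R\to\infty$,
\[
4\int h_iQ(\mu h_j,\mu)\,dv+\cD[\Psi_R](h_i+h_{j*})\le\cD[\Psi_R](h_i)+\cD[\Psi_R](h_j)+o_R(1)|h|_*^2 .
\]
\item[(ii)] For each $\eta>0$ there is $C_\eta$ such that $|h-\bP h|_\mu^2\le\eta|h|_*^2+C_\eta D_R(h)$ for all $R\ge C_\eta$.
\end{itemize}
\end{lem}

\begin{proof}
For a Schwartz function $\Psi$ on $\R^6$ that depends only on $|v|^2+|v_*|^2$, let
\[
Y_\Psi=\iint h_i(v)h_j(z)K_{\Psi(\cdot,z)}(v,z)\,dzdv .
\]
All the points $v+\tau re$ lie at distance at least $r$ from $z$. Taylor's formula therefore gives $|K_{\Psi(\cdot,z)}|\le C_\Psi r^\gamma(\jp v\jp z)^{-2k}$, where $C_\Psi$ is a Schwartz seminorm of $\Psi$. By Schur's test, $|Y_\Psi|\lesssim C_\Psi|h|_*^2$. Next,
\begin{equation}\label{square}
\cD[\Psi_R](h_i+h_{j*})=\cD[\Psi_R](h_i)+\cD[\Psi_R](h_j)-4Y_{\Psi_R}.
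\end{equation}
In the Boltzmann case, $\Psi_R$ is invariant under collisions. The cross term in the square is thus $-4\iiint B\Psi_Rh_i(h'_{j*}-h_{j*})$, and \eqref{reg} gives \eqref{square}, first with an angular cutoff and then in the limit. In the Landau case we integrate by parts in the cross term, using $\Phi(v-v_*)(\na_v-\na_{v_*})\Psi_R=0$. Since $Y_{\mu\mu_*}=\int h_iQ(\mu h_j,\mu)$ and $\Psi_R\to\mu\mu_*$ in the Schwartz space, (i) follows.

Note that $D_R$ increases with $R$. If (ii) fails, there are $h^n$ with $|h^n-\bP h^n|_\mu=1$, $|h^n|_*^2\le1/\eta$ and $D_n(h^n)\le1/n$. By \eqref{square} and Lemma \ref{Lco}, $h^n$ is bounded in $H^s_{loc}$. A subsequence then converges for $|\cdot|_\mu$ to some $h$, with $D_R(h)=0$ for all $R$. Thus every $h_i+h_{j*}$ is invariant under collisions. By the classical description of collision invariants \cite{Vil}, $h=\bP h$, a contradiction.
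\end{proof}

\subsection{Estimates on the potential}
Let $J=\sum_iq_i\int vg_i\,dv$ and $y=\sum_iq_i\int g_i\,dv$. Then \eqref{poisson} becomes
\begin{equation}\label{PB}
-\Delta\tp+\beta(x,\tp)=y,\qquad\beta(x,\xi)=\sum_iq_i\vr_i(1-e^{-q_i\xi}).
\end{equation}

\begin{lem}\label{Lpot}
Let $F$ satisfy (S1), \eqref{poisson} and $\|F(t)\|_k\le A$. Then \eqref{cons} propagates in time. With constants depending on $A$,
\begin{gather}
\|\pa_t\phi\|_{H^1}\lesssim\|J\|_{L^2},\qquad\|\pa_t\phi\|_{L^\infty}\lesssim[g]^{1/2}\|J\|_{L^2}^{1/2}\lesssim[g],\label{dtphi}\\
\|\tp\|_{H^1}\lesssim\|y\|_{L^2},\qquad\|\tp\|_{W^{1,p}}\lesssim\|F-F^\infty\|_k\sim[g].\label{equiv}
\end{gather}
\end{lem}

\begin{proof}
Test functions $\zeta(t,x)$ in (S1) give the continuity equation, with no flux through $\pa\Omega$. Hence $\int\na\pa_t\phi\cdot\na\zeta=\int J\cdot\na\zeta$. This gives the first bound in \eqref{dtphi}. It also gives $\|\pa_t\phi\|_{L^\infty}\lesssim\|J\|_{L^4}$ by (D2), hence the second.

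By (D2), $\|\tp\|_{W^{1,p}}\lesssim\|F-F^\infty\|_k$. Thus $\beta(x,\tp)=V\tp$ with $V\sim1$. The energy estimate and the weak maximum principle for \eqref{PB} give $\|\tp\|_{H^1}\lesssim\|y\|_{L^2}$ and $\|\tp\|_{L^\infty}\lesssim\|y\|_{L^\infty}\lesssim[g]$. Since $|\mu_i-F_i^\infty|\lesssim|\tp|\mu$, \eqref{equiv} follows.

For $\psi=1,|v|^2,Z\cdot v$, the boundary term vanishes, and so does $\int\psi\,Q(\bar F,\bar F)$. For $\psi=|v|^2$, the field contributes $-2\int J\cdot\na\phi=-\frac d{dt}\int|\na\phi|^2$. For $\psi=Z\cdot v$, it contributes $-\int(\rho_b-\Delta\phi)Z\cdot\na\phi$. Let $O_\xi$ be the flow of $Z$. Then $\int\rho_b\,\phi\circ O_\xi$ is constant in $\xi$, and $\int(-\Delta\phi)\,\phi\circ O_\xi=\int\na\phi\cdot\na(\phi\circ O_\xi)$ is maximal at $\xi=0$. So this contribution vanishes.
\end{proof}

By \eqref{poisson}, the energy condition in \eqref{cons} can be written as
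\begin{equation}\label{enlin}
\sum_i\iint f_i\,(|v|^2+2q_i\phi_\infty)=-\int_\Omega|\na\tp|^2 .
\end{equation}

\subsection{Local existence}
In this subsection, (S1) and (S2) are also used for the linear equation $\cP_iF_i=0$. Its coefficients are always assumed to satisfy $G\ge0$, with $\|G\|_k$, $\|\phi\|_{W^{1,p}}$ and $\|\pa_t\phi\|_{L^\infty}$ bounded in time. By Lemma \ref{LQ}(i),(ii), the condition
\begin{equation}\label{super}
Q(G,\om_i)\le C\om_i
\end{equation}
holds if $\gamma\le0$, or if $\|G-\bar F^\infty\|_k$ is small.

\begin{lem}\label{Lcomp}
Assume (S2) and \eqref{super}, and let $\Lambda$ be a profile of order $k$. If $F_i\le\Lambda$ initially and $\cP_i\Lambda\ge0$ on $\{F_i>\Lambda\}$, then $F_i\le\Lambda$. The same holds with these inequalities reversed.
\end{lem}

\begin{proof}
Use \eqref{S2} with $M=\om_i$, $\psi=\psi(t)$, and $u=\max(h,0)$ or $\min(h,0)$. It gives $\frac d{dt}\iint\om_iu^2\le C\iint\om_iu^2$, with zero initial value.
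\end{proof}

\begin{lem}\label{Lcpt}
Let $0\le F^n\lesssim\jp v^{-k}$ solve $\cP^n_iF^n=\operatorname{div}_{x,v}\Xi^n$ on a bounded time interval, for $|v|<R_n\to\infty$. Assume that the coefficients $(G^n,\phi^n)$ are uniformly bounded, that $\Xi^n\to0$ in $L^2_{loc}$, and that $F^n\rightharpoonup F$. Then the velocity averages of $F^n$ converge strongly.

Assume also that the averages of $G^n$ converge strongly to those of $G$, that $F=0$ wherever $\int G\,dv=0$, and that $\iint\cD[\om_i^nG^n_*](F^n/\om_i^n)\,dxdt$ is bounded. Then $F^n\to F$ in $L^1$.
\end{lem}

\begin{proof}
By \eqref{adj}, $(\pa_t+v\cdot\na_x)F^n$ is locally compact in $H^{-1}_{t,x}H^{-3}_v$. For a sequence bounded in $L^2$, this implies the compactness of averages \cite{PS}. On $\{\int G\,dv=0\}$, the nonnegative functions $F^n$ tend to zero weakly, hence in $L^1$. By Egorov's theorem, along a subsequence, the complement is exhausted by sets on which $\int_{B_A}G^n\ge1/A$ for some $A$ and all large $n$. On such a set, Lemma \ref{Lco} bounds $F^n$ in $L^2_{t,x}H^s(B_R)$ for every $R$. The mollifications of $F^n$ in $v$ converge strongly, so $F^n$ does too.
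\end{proof}

The dissipation bound in Lemma \ref{Lcpt} always follows from \eqref{S2} with $\Lambda=0$ and $M=\om_i$, by Lemma \ref{LQ}(i). Since $Mu^2$ is convex in $F_i$, solutions on consecutive time intervals can be concatenated. Also, a suitable solution restricted to $t\ge t_0$ is suitable whenever $t_0$ is a Lebesgue point of $t\mapsto F(t)\in L^1$.

\begin{thm}\label{Tloc}
Let $F_0\ge0$ have the same masses as $F^\infty$, with $\|F_0\|_k\le A$. If $\gamma>0$, assume also that $\|F_0-F^\infty\|_k$ is small enough. There are $T_0,C_0>0$, depending on $A$, and a suitable solution of order $k$ on $[0,T_0]$ with $\|F(t)-F^\infty\|_k\le C_0\|F_0-F^\infty\|_k$.
\end{thm}

\begin{proof}
\textbf{Step 1. The linear equation.}
Let $(G,\phi)$ be given, with \eqref{super} and $\int G\,dv>0$. We drop the index $i$ and write $\na=\na_{x,v}$. Let $V_\kappa$ be the space of functions in $H^1(\Omega\times\R^3)$ that vanish for $|v|\ge1/\kappa$. We look for $F=F^\kappa\in L^2_tV_\kappa\cap H^1_tV_\kappa^*$, with datum $F_01_{|v|<1/\kappa}$, such that for all $\psi\in V_\kappa$
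\begin{equation}\label{visc}
\jp{\cP F,\psi}+\kappa\iint\om\na(F/\om)\cdot\na\psi+\int_{\pa\Omega}\int_{v\cdot n<0}|v\cdot n|(F-F^\sharp)\psi=0 .
\end{equation}
The associated form is bounded on $V_\kappa$ and satisfies a G\aa rding inequality. Indeed, the boundary term is of lower order by the trace inequality, and so are the terms containing $\na_x\phi$, because $p>3$. By Taylor's formula, $Q(G,\cdot)$ and $Q^*(G)$ map compactly supported $H^2_v$ functions boundedly into $L^2_{loc}$. Hence the collision form is bounded on $V_\kappa$ by interpolation; see also \cite[Theorem 4.1]{IS}. Finally, $2\int FQ(G,F)\le\int F^2Q(G,1)$. So $F^\kappa$ exists by J.-L.~Lions' theorem.

Let $\Lambda,M,h,u$ be as in (S2). From $uh=u^2$ and $uh'\le uu'$ in the Boltzmann case, and from the chain rule in the Landau case,
\[
\cP(Mu^2)+\mathfrak d(M,u)\le2u\,\cP(Mh)-u^2\cP M .
\]
This holds for smooth $F$, and in weak form for $F^\kappa$ by density. Since $\Lambda^\sharp=\Lambda$ and $M^\sharp=M$, convexity gives $2u(F-F^\sharp)\ge Mu^2-(Mu^2)^\sharp$ on the boundary. We test \eqref{visc} with $2u\psi$, whenever this function belongs to $V_\kappa$. The result is \eqref{S2}, where $w^\pa$ is the trace of $Mu^2$, with the additional term
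\begin{equation}\label{extra}
2\kappa\int\!\!\iint\om\na(F/\om)\cdot\na(u\psi)
\end{equation}
on the left-hand side.

For $\psi=\psi(t)$, $M=\om$ and $\Lambda=\ell(t)\om$, the term \eqref{extra} equals $2\kappa\int\!\iint\psi\om|\na u|^2$. As in Lemma \ref{Lcomp}, we obtain $0\le F^\kappa\le e^{Ct}\|F_0/\om\|_{L^\infty}\om$. Taking $\ell=0$ and $u=h$, we bound the dissipation, and we bound $\sqrt\kappa\,\na F^\kappa$ in $L^2$ for bounded $v$. By Lemma \ref{Lcpt}, a subsequence of $F^\kappa$ converges in $L^1$ as $\kappa\to0$.

For general profiles, $\na(F/\om)=(M/\om)\na h+O(1+|\na_x\phi|)$ on the support of $\psi$, and $\na h\cdot\na u\ge0$. Hence \eqref{extra} is at least $-C_\psi\sqrt\kappa$. The traces are bounded and converge weakly-$*$ along subsequences, and $\mathfrak d$ is lower semicontinuous. So the limit satisfies (S1) and (S2).

\smallskip\noindent\textbf{Step 2. Delayed coefficients.}
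Let $d>0$ be small and put $F(t)=F_0$ for $t\le0$. We apply Step 1 on $[0,d],[d,2d],\dots$, with $G(t)=\bar F(t-d)+d\mu$, and with $\phi(t)$ the potential of $F(t-d)$. The masses are conserved, so this potential is well defined. We form $\mu_i,\om_i,g_i$ with this $\phi$, and claim that
\begin{equation}\label{ind}
[g(t)]\le\ell(t):=e^{Lt}[g(0)],\qquad\|\phi(t)-\phi(0)\|_{L^\infty}\le1\qquad(0\le t\le T_0),
\end{equation}
for some $L$ and $T_0\le1/L$ independent of $d$.

Suppose that \eqref{ind} holds on the preceding intervals. On the current one, $|\pa_t\phi|\lesssim\ell$ by the proof of \eqref{dtphi}, which gives the second bound for small $T_0$. Moreover, $G$ differs from $\bar g(t-d)$ by a multiple of $\mu$, and $\|G-\bar F^\infty\|_k\lesssim[g(0)]+d$. Hence \eqref{super} holds, and
\[
\cP_i(\ell\om_i)-|\cP_i\mu_i|\ge(L-C)\ell\om_i .
\]
For $\gamma\le0$ this follows from Lemma \ref{LQ}(i). For $\gamma>0$ we also use (ii) and (iii) at large velocities, where the loss $\bar\vr\nu$ exceeds the gain $2\vr_i\nu/7$. Choose $L\ge C$. Lemma \ref{Lcomp} with $\Lambda=\mu_i\pm\ell\om_i$ gives \eqref{ind}.

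Now let $d\to0$. By the first part of Lemma \ref{Lcpt}, the averages of $G$ and of $\bar F$ converge strongly to the same limit. The second part then gives strong convergence of $F$, hence of $G$, $\phi$, $\na_x\phi$ and $\pa_t\phi$. The bounds on the traces are uniform, so (S1) and (S2) pass to the limit as in Step 1. The stated estimate follows from \eqref{ind} and \eqref{equiv}.
\end{proof}

\section{Global existence and relaxation}\label{sec3}
In this section, $F$ is a suitable solution of order $k$ on $[0,T)$ satisfying \eqref{cons}, and $f=F-F^\infty$.

\subsection{Macroscopic estimate}
For $U=(a,b,c)$ on $I\times\Omega$, where $I$ is an interval of length one, set
\[
\mathcal KU=\big(\pa_ta,\ \pa_tb+\na a,\ \pa_tc\,\mathrm{Id}+\na^{\rm sym}b,\ \na c\big).
\]
Every third derivative of $U$ is a combination of second derivatives of $\mathcal KU$. Indeed, modulo $\mathcal KU$ and its derivatives, we have $\na c\equiv0$ and $\pa_ta\equiv0$. Also $\pa_t^2b\equiv-\na\pa_ta\equiv0$, and $\na^2b\equiv0$ because $\na^2b$ is a combination of entries of $\na\na^{\rm sym}b$. It follows that $\pa_t^3c\equiv0$ and $\na^3a\equiv0$. Three applications of (D3) give
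\begin{equation}\label{necas}
\|U\|_{L^2(I\times\Omega)}\lesssim\|\mathcal KU\|_{H^{-1}(I\times\Omega)}+\|U\|_{H^{-1}(I\times\Omega)}.
\end{equation}

\begin{lem}\label{Lrig}
Let $b,c\in L^1_{loc}(I\times\Omega)$ satisfy $\na c=0$ and $\pa_tc\,\mathrm{Id}+\na^{\rm sym}b=0$. Then $b+c'(t)x$ is an infinitesimal rigid motion for a.e.\ $t$. If moreover $b\cdot n=0$ on $\pa\Omega$ and $\pa_tb$ is a gradient, then $c$ is constant and $b$ does not depend on $t$.
\end{lem}

\begin{proof}
The first claim holds because $\Omega$ is connected. If $b\cdot n=0$, then $0=\int_\Omega\operatorname{div}b=-3|\Omega|c'$. If $\pa_tb$ is a gradient, then $\operatorname{curl}b$ does not depend on $t$. So $b(t_1)-b(t_2)$ is a constant vector tangent to $\pa\Omega$, and it vanishes since $\Omega$ is bounded.
\end{proof}

\begin{lem}\label{Lmac}
There are $N_0,C>0$ such that the following holds. Suppose that $\|f\|_k\le N_0$ on $I$, and that
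\[
f_i=F_i^\infty z_i+r_i,\qquad z_i=a_i+b\cdot v+c|v|^2,\qquad U=((a_i),b,c)\in L^2(I\times\Omega).
\]
Then $\int_I(\|U\|_{L^2}^2+\|\tp\|_{H^1}^2)\,dt\le C\int_I\|r\|_\flat^2\,dt$.
\end{lem}

\begin{proof}
Since $k>10$, we have $\int(\jp v^2+\jp v^{\gamma+2})|r|\,dv\lesssim|r|_\flat$. By \eqref{poisson} and \eqref{dtphi},
\begin{equation}\label{phiU}
\|\tp\|_{H^1}+\|\pa_t\tp\|_{H^1}+\|f\|_\flat\lesssim\|U\|_{L^2}+\|r\|_\flat .
\end{equation}
So it suffices to bound $U$. If this fails, there is a sequence of solutions with $\sup_I\|f\|_k\to0$ and $\int_I\|r\|_\flat^2=o(\int_I\|U\|_{L^2}^2)$. We divide $U,r,\tp$ by $\|U\|_{L^2(I\times\Omega)}$ and pass to a weakly convergent subsequence.

\smallskip\noindent\textbf{Step 1. Compactness.}
Let $\cT_i^\infty$ be $\cT_i$ with the potential $\phi_\infty$. The linearized collision operator annihilates $F^\infty z$. Before normalization, therefore,
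\[
\cT_i^\infty f_i+q_i\na\tp\cdot v\,F_i^\infty=q_i\na\tp\cdot\na_vf_i+Q(\bar r,F_i^\infty)+Q(\bar F^\infty,r_i)+Q(\bar f,f_i).
\]
We test with $\zeta(t,x)\psi(v)/F_i^\infty$, where $\zeta\in H^1_0(I\times\Omega)$ and $\psi\in C_c^\infty$. We use \eqref{adj}, and the bound $\|\zeta\na\phi_\infty\|_{L^2}\lesssim\|\na\phi_\infty\|_{L^3}\|\zeta\|_{H^1}$. After normalization, $\int\psi\,(\cT_i^\infty z_i+q_i\na\tp\cdot v)\,dv\to0$ in $H^{-1}(I\times\Omega)$. The bracket is a cubic polynomial in $v$ and $\psi$ is arbitrary. Hence
\begin{equation}\label{macro}
\mathcal K(a_i,b,c)=q_i\big(b\cdot\na\phi_\infty,\ 2c\na\phi_\infty-\na\tp,\ 0,\ 0\big)+o(1)\qquad\text{in }H^{-1}(I\times\Omega).
\end{equation}
By \eqref{phiU}, $\tp$ is compact in $L^2(I\times\Omega)$. Multiplication by $\na\phi_\infty$ is compact from $L^2$ to $H^{-1}$, since $\na\phi_\infty$ is an $L^3$ limit of bounded functions. Applying \eqref{necas} to differences, we see that $U$ converges strongly. Its limit has norm one.

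\smallskip\noindent\textbf{Step 2. The limit vanishes.}
The limit satisfies \eqref{macro} without error, together with the Neumann problem
\[
-\Delta\tp=\sum_iq_i\vr_i(a_i+3c).
\]
The continuity equation shows that $\vr_ib$ has no flux through $\pa\Omega$. Since $b$ is affine in $x$ and $\vr_i\in W^{1,p}$ is bounded below, $b\cdot n=0$. By Lemma \ref{Lrig}, $c$ is constant and $b$ is a time-independent rigid motion. Then
\[
a_i=\alpha_i(t)-q_i\tp+2q_ic\,\phi_\infty,\qquad\pa_ta_i=q_i\xi,\qquad\xi:=b\cdot\na\phi_\infty .
\]
It follows that $\na\pa_t\tp=-\na\xi$ and $-\Delta\pa_t\tp=\bar\vr\,\xi$. Testing with $\xi\in H^1$ gives $\int(|\na\xi|^2+\bar\vr\xi^2)=0$. So the flow of $b$ preserves $\Omega$ and $\phi_\infty$, hence also $\rho_b$, and $b\in\mathcal R$. The last condition in \eqref{cons} gives $\int\bar\vr|b|^2=0$.

We are left with $z_i+q_i\tp=\alpha_i+c(|v|^2+2q_i\phi_\infty)$. By the conservation of mass and the limit of \eqref{enlin},
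\[
0=\sum_i\iint F_i^\infty z_i(z_i+q_i\tp)=\sum_i\iint F_i^\infty z_i^2+\int_\Omega|\na\tp|^2 .
\]
Thus $U=0$, a contradiction.
\end{proof}

\subsection{Estimates on the energy}

\begin{lem}\label{Len}
There are $N_0,\lambda_0>0$ such that the following holds if $\sup_{t<T}\|f(t)\|_k\le N_0$. Let $N=\sup_{t<T}[g(t)]$, $\ve=[g(0)]$ and $X(t)=\|\jp v^{k/2}g(t)\|_{L^2_{x,v}}^2$. Then, uniformly in $T$,
\[
X(t)\lesssim\ve^2e^{-2\lambda_0t}\quad\text{if }\gamma\ge0,\qquad X(t)\lesssim\min\Big(\ve^2,\ N^2(1+t)^{-\frac{k-3}{|\gamma|}}\Big)\quad\text{if }\gamma<0 .
\]
\end{lem}

\begin{proof}
Let $M_i=\mu_i+\delta\om_i$, $h_i=g_i/M_i$ and $E=\sum_i\iint M_ih_i^2$. Until $\delta$ is fixed, constants do not depend on it unless this is indicated. We apply \eqref{S2} with $\Lambda=\mu_i$, $M=M_i$ and $u=h_i$. By \eqref{Pmu} and $\bar g=\sum_j(\mu_j+\delta\om_j)h_j$, we get $E'\le\int_\Omega(\mathcal I_1+\dots+\mathcal I_4)\,dx$, where
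\begin{align*}
\mathcal I_1&=2\pa_t\phi\sum_iq_i\int\mu_ih_i,&
\mathcal I_2&=-\sum_i\cD[\mu_iG_*](h_i)+2\sum_{i,j}\int h_iQ(\mu_jh_j,\mu_i),\\
\mathcal I_4&=-\sum_i\int h_i^2(\cP_i\mu_i+\delta\,\cT_i\om_i),&
\mathcal I_3&=\delta\sum_i\int h_i^2Q(G,\om_i)+2\delta\sum_{i,j}\int h_iQ(\om_jh_j,\mu_i).
\end{align*}

\smallskip\noindent\textbf{Step 1. The field.}
Write $\mu_ih_i=g_i-\delta\om_ih_i$. By \eqref{PB}, \eqref{dtphi} and $\|J\|_{L^2}\lesssim\|h\|_\mu+\delta\|h\|_*$,
\[
\int_\Omega\mathcal I_1\le W'+C\delta(\|h\|_\mu+\delta\|h\|_*)\|h\|_*,\qquad W=\int_\Omega\Big(|\na\tp|^2+2\int_0^{\tp}\beta(x,\xi)\,d\xi\Big)dx\ge0 .
\]
Set $\cE=E-W$. We have $\beta(x,\tp)=(1+O(N))\bar\vr\tp$. The Cauchy-Schwarz inequality in $v$ gives
\[
(1+C\delta+CN)E\ge\int_\Omega\frac{y^2}{\bar\vr}\ge\int_\Omega(2y\tp-\bar\vr\tp^2)\ge(1-CN)\Big(W+\int_\Omega|\na\tp|^2\Big).
\]
By Poincar\'e's inequality, $W\lesssim\int|\na\tp|^2$. Hence $\cE\sim E$ for small $\delta$ and $N$.

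\smallskip\noindent\textbf{Step 2. The collisions.}
If $N$ is small depending on $R$, then $\mu_iG_*\ge\vr_i\bar\vr\,\Psi_R$. Outside the support of $\Psi_R$ this uses only $G\ge0$. Also, $h\in H^s_{loc}$ for a.e.\ $(t,x)$ by Lemma \ref{Lco}. We multiply Lemma \ref{Lmic}(i) by $\vr_i\vr_j/2$ and sum, to obtain
\[
\mathcal I_2\le-cD_R(h)+(o_R(1)+CN)|h|_*^2 .
\]
For any numbers $x_i$, since there are at most two species,
\[
2\Big(\sum_i\vr_ix_i\Big)\Big(\sum_jx_j\Big)\le(1+\sqrt2)\,\bar\vr\sum_ix_i^2,\qquad\text{and}\qquad0.41\,(1+\sqrt2)<1 .
\]
So Lemma \ref{LQ}(i),(ii),(iv), with $x_i=|h_i|_\diamond$, gives $\mathcal I_3\le-c\delta|h|_*^2+C\delta|h|_\mu^2$ for small $N$.

For $\mathcal I_4$, we have $|\cP_i\mu_i|\lesssim N\jp v^{\gamma-k}$. Next, $|h|\le N/\delta$ and $\gamma\ge-3$. By \eqref{dtphi} and H\"older's inequality,
\[
\|\pa_t\phi\|_{L^\infty}\iint h^2\jp v^{-k-2}\lesssim N^{\frac12}\|h\|_*^{\frac12}\Big(\iint h^2\jp v^{-k-3}\Big)^{\frac34}\Big(\iint h^2\jp v^{1-k}\Big)^{\frac14}\le C_\delta N\|h\|_*^2 .
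\]
Collecting these bounds, we have for small $\delta$
\begin{equation}\label{energy}
\cE'+c\int_\Omega D_R(h)\,dx+c\delta\|h\|_*^2\le C\delta\|h\|_\mu^2+(o_R(1)+C_\delta N)\|h\|_*^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3. Absorption.}
We apply Lemma \ref{Lmac} with $z_i=(\bP h)_i-q_i\tp$. The remainder is
\[
r_i=F_i^\infty(h-\bP h)_i+(\mu_i-F_i^\infty+\delta\om_i)h_i+F_i^\infty(e^{-q_i\tp}-1+q_i\tp).
\]
Thus $|r|_\flat\lesssim|h-\bP h|_\mu+(\delta+N)|h|_*+N|\tp|$, and the last term is absorbed. Together with Lemma \ref{Lmic}(ii), this gives, on every time interval of length at least one,
\[
\int\|h\|_\mu^2\,dt\le C_\eta\iint D_R(h)\,dxdt+C(\eta+\delta^2+N^2)\int\|h\|_*^2\,dt .
\]
We choose in turn $\eta$ small, $\delta$ small, $R$ large and $N_0$ small. Then $\cE\sim X$. For $t_1=0$ or a.e.\ $t_1$, and for a.e.\ $t_2>t_1$, \eqref{energy} yields
\begin{equation}\label{twostep}
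\cE(t_2)\le e^{C(t_2-t_1)}\cE(t_1),\qquad\cE(t_2)+c\int_{t_1}^{t_2}\|h\|_*^2\,dt\le\cE(t_1)\quad\text{if }t_2\ge t_1+1 .
\end{equation}
In particular $\cE\lesssim\ve^2$.

If $\gamma\ge0$, then $\|h\|_*^2\gtrsim\cE$. If $\gamma<0$, then $\cE\lesssim L^{|\gamma|}\|h\|_*^2+N^2L^{3-k}$ for every $L>0$. In both cases, $\|h\|_*^2\gtrsim N^{-2\vartheta}\cE^{1+\vartheta}$ with $\vartheta=\max(-\gamma,0)/(k-3)$. For a.e.\ $t_0\in(0,1)$, the numbers $x_n=\cE(t_0+n)/N^2$ therefore satisfy $x_{n+1}+cx_{n+1}^{1+\vartheta}\le x_n$, by \eqref{twostep}. This gives the stated decay for a.e.\ $t$, and for all $t$ by weak continuity.
\end{proof}

\subsection{Recover the pointwise bound from compensated integrability}
We use the following theorem of Serre \cite{Se1,Se2}. Let $S$ be a bounded, compactly supported field of nonnegative symmetric $4\times4$ matrices on $\R^4$, whose row-wise divergence is a finite measure. Then
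\[
\int_{\R^4}(\det S)^{1/3}\le C\,\|\operatorname{Div}S\|_{\mathcal M}^{4/3}.
\]
We apply it to $S=\int(1,v)\otimes(1,v)\,w\,dv$, where $0\le w\lesssim1$ has compact support. Let $\rho_w=\int w\,dv$, and let $V$ be the covariance matrix of $w/\rho_w$. Then $\det S=\rho_w^4\det V$. Half of the mass of $w$ lies in an ellipsoid of volume $C(\det V)^{1/2}$, so $\det S\gtrsim\rho_w^6$.

Suppose that the divergence of the time row has mass at most $m_0$, and that of the other rows at most $m_1$. The dilation $t\mapsto\xi t$, under which $S_{00}$ and $S_{0j}$ are multiplied by $\xi^2$ and $\xi$, gives $\xi^{5/3}\int(\det S)^{1/3}\lesssim(\xi^2m_0+\xi m_1)^{4/3}$. With $\xi=m_1/m_0$ we obtain
\begin{equation}\label{CI}
\iint\rho_w^2\,dxdt\lesssim m_0^{1/3}m_1 .
\end{equation}

\begin{lem}\label{Lgain}
Let $I$ be a time interval of length at most one, on which $\|F\|_k\le A$. Let $0\le w\lesssim1$ and $\varsigma\ge0$ be supported in $|v|\le R$, with $w_0=0$. Suppose that $\cB_i(w,w^\pa;\psi)\le\int\!\iint\varsigma\psi$ on $I$ for all $\psi\ge0$, where $0\le w^\pa\le C'\jp v^{-k}$. Put $K=\int\!\iint\varsigma$. Then, with a constant independent of $C'$,
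\[
\int_I\int_\Omega\rho_w^2\,dxdt\lesssim K^{\frac43}+K^{\frac43-\frac1p}.
\]
\end{lem}

\begin{proof}
Taking $\psi=\psi(t)$ gives $\iint w(t)\le K$. Since $\rho_w\lesssim1$,
\[
\int_I\iint(1+|\na\phi|)\,w\lesssim K+\int_I\|\na\phi\|_{L^p}\|\rho_w\|_{L^{p'}}dt\lesssim K+K^{1-\frac1p}=:K_1 .
\]
We extend $w,w^\pa,\varsigma$ by zero. The assumed inequality then holds for all $\psi\ge0$ on $\R\times\R^6$, because cutting off at the end of $I$ produces a term with the right sign. Hence
\[
\mathfrak m(\psi)=\int\!\!\iint\varsigma\psi-\cB_i(w,w^\pa;\psi)
\]
is a nonnegative measure. For $\psi=1$ and $\psi=\jp v$, the boundary term vanishes. Using \eqref{adj}, we get $\mathfrak m(1)=K$ and $\mathfrak m(\jp v)\lesssim K_1$.

Now take $\psi=X(x)\cdot v$, with $X$ from (D1). Then $\psi-\psi^\sharp=2(X\cdot n)(v\cdot n)$, and all the other terms are already bounded. This controls the force exerted by the wall:
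\[
\int_{\Sigma_+}(v\cdot n)^2w^\pa\lesssim K_1 .
\]
Finally, let $\zeta\in C_c^\infty(\R^4)$ with $|\zeta|\le1$. The test functions $\zeta$ and $\zeta v_j$ give
\[
\Big|\int\!\!\iint w\,(\pa_t+v\cdot\na_x)\zeta\Big|\le2K,\qquad\Big|\int\!\!\iint w\,v_j(\pa_t+v\cdot\na_x)\zeta\Big|\lesssim K_1 .
\]
In the first there is no boundary term. In the second it is $2\int_{\Sigma_+}(v\cdot n)^2n_jw^\pa\zeta$. We conclude by \eqref{CI} with $m_0=2K$ and $m_1=CK_1$.
\end{proof}

The next lemma requires neither smallness nor a lower bound on $F$.

\begin{lem}\label{LDG}
Let $A,R\ge1$ and $\eta,d\in(0,1)$. There is $C$ such that the following holds. Suppose that $\|F\|_k\le A$ on an interval $I$ of length at most one, with left endpoint $t_0$. Let $N=\sup_I[g]$. Then
\[
|g|\le\eta N+C\|g\|_{L^2(I\times\Omega\times\R^3)}\qquad\text{for }|v|\le R,\ t\in I,\ t\ge t_0+d .
\]
If $t_0=0$, the bound holds for all $t\in I$ after adding $C[g(0)]$ to the right-hand side.
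\end{lem}

\begin{proof}
We have $N\le C_A$ and $\om_i\le1$. Decreasing $\eta$, we may assume that $\eta N\om_i\le\mu_i/2$ on $B_1$. It suffices to prove that $|g|\le\eta N$ in the stated region when $\|g\|_{L^2}/N$ is small enough, since otherwise the claim is trivial.

Choose a smooth $\Theta:\R\to[0,1]$ with $\Theta(e_i)=0$ for $|v|\le R$ and $\Theta=1$ near $+\infty$. For $n\ge0$, set
\begin{gather*}
\ell_n=N\big(\eta(1-2^{-n-1})+\Theta(e_i)\big),\qquad t_n=t_0+d(1-2^{-n}),\\
A_n=\{(t,x,v):t\in I,\ t>t_n,\ |g_i|>\ell_n\om_i\text{ for some }i\}.
\end{gather*}
The sets $A_n$ decrease and lie in a fixed ball $|v|\le R_1$. Let $U_n$ be the measure of $A_n$, and $m_n(t,x)$ the measure of its section. By Chebyshev's inequality, $U_0\lesssim\|g\|_{L^2}^2/N^2$, so we may assume $U_0\le1$.

Let $u_n=(\pm g_i/\om_i-\ell_n)_+/N$. Sums below run over both signs and all species. Let $\zeta_n(t)$ be a cutoff that vanishes for $t\le t_n$ and equals one for $t\ge t_{n+1}$. We apply \eqref{S2} with $\Lambda=\mu_i\pm\ell_n\om_i$ and $M=\om_i$. By \eqref{Pmu}, \eqref{dtphi} and Lemma \ref{LQ}(i), we have $|\cP_i\Lambda|\lesssim N$ and $|\cP_iM|\lesssim1$. So $w_n=\zeta_n\om_iu_n^2$ satisfies the hypotheses of Lemma \ref{Lgain} with $\varsigma=C2^n1_{A_n}$. Taking $\psi=\psi(t)$ also gives
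\begin{equation}\label{DGen}
\int_{t>t_{n+1}}\int_\Omega\Big(\cD[\om_iG_*](u_n)+\int u_n^2\,dv\Big)dxdt\lesssim2^nU_n .
\end{equation}
On $A_{n+1}$, one of the functions $u_n$ is at least $\eta2^{-n-2}$. Hence $m_{n+1}\lesssim4^n\sum\rho_{w_n}$, and Lemma \ref{Lgain} gives
\begin{equation}\label{DGci}
\iint m_{n+1}^2\,dxdt\le C^{n+1}U_n^{1+\kappa},\qquad\kappa=\tfrac13-\tfrac1p>0 .
\end{equation}

Let $0<\xi\le1$, and consider a point with $t>t_{n+2}$ and $m_{n+1}(t,x)\le\xi$. There $F_i\ge\mu_i/2$ on more than half of $B_1$, so Lemma \ref{Lco} applies with uniform constants. The support of $u_{n+1}$ has measure at most $\xi$. By H\"older's inequality and the embedding $H^s\subset L^{6/(3-2s)}$,
\[
m_{n+2}\lesssim4^n\sum\int u_{n+1}^2\,dv\lesssim4^n\xi^{2s/3}\sum\Big(\cD[\om_iG_*](u_{n+1})+\int u_{n+1}^2\,dv\Big).
\]
At points where $m_{n+1}>\xi$, we have $m_{n+2}\le m_{n+1}^2/\xi$. Integrating and using \eqref{DGen} and \eqref{DGci},
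\[
U_{n+2}\le C^{n+1}\big(\xi^{2s/3}U_n+\xi^{-1}U_n^{1+\kappa}\big).
\]
The choice $\xi=U_n^{\kappa/2}$ gives $U_{n+2}\le C^{n+1}U_n^{1+s\kappa/3}$. So $U_n\to0$ if $U_0$ is small enough, which is the claim.

Suppose finally that $t_0=0$. If $[g(0)]>\eta N/2$, the second claim is trivial. Otherwise all $u_n$ vanish initially, and we repeat the proof with $t_n=0$ and $\zeta_n=1$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{thm}\label{Tap}
There are $N_0,\lambda,C>0$ such that the following holds. If $\sup_{t<T}\|f(t)\|_k\le N_0$, then $\sup_{t<T}\|f(t)\|_k\le C\|f(0)\|_k$, and \eqref{decay} holds on $[0,T)$ with $\ve=\|f(0)\|_k$.
\end{thm}

\begin{proof}
We may assume $T<\infty$. By \eqref{equiv}, we can work with $N=\sup_{t<T}[g(t)]$ and $\ve=[g(0)]$. Let $\lambda=0$ if $\gamma<0$, and let $\lambda\in(0,\min(\lambda_0,1))$ be small if $\gamma\ge0$. Put $N_\lambda=\sup_{t<T}e^{\lambda t}[g(t)]$.

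By Lemmas \ref{Len} and \ref{LDG}, for any $\eta>0$ and $R\ge1$,
\begin{equation}\label{core}
|g_i(t)|\le(\eta N_\lambda+C_{\eta,R}\,\ve)\,e^{-\lambda t}\om_i\qquad\text{for }|v|\le R .
\end{equation}
Since $(k-3)/3>7/3$, Lemma \ref{Len} and \eqref{dtphi} give $\|\pa_t\phi\|_{L^\infty}\lesssim N(1+t)^{-7/12}$. By Young's inequality,
\[
|\cT_i\om_i|\le C_1N\big(\jp v^{-3}+(1+t)^{-7/4}\big)\om_i .
\]
We take $\eta=\frac12$ in \eqref{core}, and define
\[
\ell(t)=\Big(\frac{N_\lambda}2+C_2\ve\Big)\exp\Big(-\lambda t+C_1N\int_0^t(1+t')^{-7/4}dt'\Big),\qquad C_2=1+C_{1/2,R}.
\]
Lemma \ref{LQ}(i)--(iii) and \eqref{Pmu} give, with $o(1)\to0$ as $|v|\to\infty$,
\begin{align*}
\cP_i(\ell\om_i)&\ge\big(\bar\vr\nu-o(1)-CN-C\lambda\big)\,\ell\,\jp v^{\gamma-k},\\
|\cP_i\mu_i|&\le\big(\tfrac27\bar\vr\nu+o(1)+CN\big)N_\lambda e^{-\lambda t}\jp v^{\gamma-k}.
\end{align*}
Since $\frac27<\frac12$, we can fix $R$ large and $\lambda,N_0$ small so that $\cP_i(\ell\om_i)\ge|\cP_i\mu_i|$ for $|v|>R$. The inequality $|g_i|\le\ell\om_i$ holds at $t=0$, and it holds for $|v|\le R$ by \eqref{core}. By Lemma \ref{Lcomp}, it holds everywhere. For small $N_0$ this gives $N_\lambda\le\frac34N_\lambda+C\ve$. Hence $N\le N_\lambda\lesssim\ve$. The decay for $\gamma<0$ now follows from Lemma \ref{Len} and \eqref{equiv}.
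\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that the solution has been constructed on $[0,jT_0]$ with $\|f\|_k\le C\ve$, where $C\ge1$ is the constant of Theorem \ref{Tap}. Theorem \ref{Tloc} extends it to $[0,(j+1)T_0]$, with $\|f\|_k\le C_0C\ve$. This is at most $N_0$ if $\ve_0$ is small. Theorem \ref{Tap} then restores the bound $C\ve$. By induction the solution is global, and it satisfies \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{Tloc} gives a solution on $[0,T_0]$ with $\|F\|_k\le C_A$, where we may take $T_0\le1$. Let $X=\sum_i\iint g_i^2/\om_i$. We apply \eqref{S2} with $\Lambda=\mu_i$, $M=\om_i$ and $u=h$. Since $\gamma\le0$, Lemma \ref{LQ}(i),(iv) and \eqref{dtphi} give $X'\le C_AX$. Moreover, $X(0)\le C_A\|g(0)\|_{L^1}$, which tends to zero with $\ve_1$ by (D2). By Lemma \ref{LDG} and weak continuity,
\begin{equation}\label{lower}
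\|g(T_0)\|_m\le C_AR^{m-k}+\jp R^m\big(C_A\eta+C_{A,R,\eta}\|g\|_{L^2((0,T_0)\times\Omega\times\R^3)}\big).
\end{equation}
We choose $R$, then $\eta$, then $\ve_1$, so that Theorem \ref{T1} applies to $F(T_0)$ with the exponent $m$. We then concatenate the two solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $t_n\to\infty$ and $I=(0,1)$. By Lemma \ref{Lcpt}, a subsequence of $F(t_n+\cdot)$ converges in $L^1(I\times\Omega\times\R^3)$. We denote the limit by $H$ and its potential by $\phi$. The limit satisfies $\|H\|_k\le A$ for some $A$, the equation \eqref{vp} in the interior, the continuity equation with no flux through $\pa\Omega$, and \eqref{cons}. We show that $H=F^\infty$. The scheme is that of \cite{Des}, but the field and the lack of a lower bound need additional arguments.

\smallskip\noindent\textbf{Step 1. The limit is a positive local Maxwellian.}
By \eqref{Hthm} and lower semicontinuity, every product $H_iH_{j*}$ is invariant under collisions. So for a.e.\ $(t,x)$, each $H_i$ is a nonnegative multiple of one and the same Maxwellian \cite{Vil}. In particular $\cT_iH_i=0$. In the interior of $\Omega$, the field $\na\phi$ is locally bounded and belongs to $L^\infty_tH^1_{loc}$. By \cite{DL},
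\begin{equation}\label{renorm}
\cT_i1_{\{H_i>\xi\}}=0\qquad\text{for every }\xi\ge0 .
\end{equation}
For $\xi=0$, this indicator function does not depend on $v$, so it is constant. The masses are positive, hence $H_i>0$ a.e., and
\[
\log H_i=a_i+b\cdot v+c|v|^2,\qquad c<0,
\]
with measurable coefficients.

\smallskip\noindent\textbf{Step 2. The coefficients are locally integrable.}
Let $P=\log(A/H_i)\ge0$ and $Y(t,x)=\sup_{|v|\le1}P$. Since $P$ is a quadratic polynomial in $v$, there is an absolute constant $C_*>1$ such that $P\ge Y/C_*$ on a subset of $B_{1/2}$ of measure at least $1/C_*$.

Fix concentric balls $\mathcal O_n\Subset I\times\Omega$ of radii $r_0(1+2^{-n})$. Let $U_n$ be the measure of $\{Y\ge C_*^nL\}\cap\mathcal O_n$. Consider
\[
w=\zeta_n(t,x)\,\chi(|v|)\,1_{\{P\ge C_*^nL\}},
\]
where $\zeta_n$ is a cutoff between $\mathcal O_{n+1}$ and $\mathcal O_n$. By \eqref{renorm}, the estimate \eqref{CI} applies with $m_0=m_1=C2^nU_n$. Moreover, $\rho_w\ge1/C_*$ on the set whose measure is $U_{n+1}$. Hence $U_{n+1}\le C^{n+1}U_n^{4/3}$, with $C$ independent of $L$. Since $Y$ is finite a.e., $U_0$ is small for large $L$, and then $U_n\le\exp(-(4/3)^n)$. So $Y$ is locally integrable, and so are $a_i,b,c$.

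\smallskip\noindent\textbf{Step 3. Identification of the limit.}
By Step 2 and \eqref{renorm}, $\cT_i\log H_i=0$. This means
\[
\mathcal K(a_i,b,c)=q_i\big(b\cdot\na\phi,\ 2c\na\phi,\ 0,\ 0\big).
\]
By Lemma \ref{Lrig}, $c=c(t)$ and $b$ is affine in $x$. Testing these equations with functions of $x$, we find first that $c$ and $b$ are continuous in $t$. It follows in turn that $\pa_ta_i\in L^\infty_{loc}(I;L^p)$, that $\pa_tb$ is locally bounded, and that $a_i\in L^\infty_{loc}(I;W^{1,p})$. The bound $\|H\|_k\le A$ then forces $c(t)<0$ for every $t$.

Thus, locally in $t$, the densities $\rho_i=\int H_i\,dv$ are bounded in $W^{1,p}(\Omega)$ and bounded below. The mass flux is $\rho_iu$, with $u=-b/(2c)$. The absence of flux through the wall gives $b\cdot n=0$. By Lemma \ref{Lrig}, $c$ is constant and $b$ is a time-independent rigid motion. Hence $a_i=2q_ic\,\phi+\alpha_i(t)$.

The flow of $u$ transports $\rho_i$ and preserves $|b|$, so it transports $a_i$, and therefore $\Delta\phi$. It thus transports $\rho_b=\Delta\phi+\sum_iq_i\rho_i$. Since $\rho_b$ does not depend on time, $u\in\mathcal R$. By \eqref{cons}, $\int\bar\rho\,|u|^2=0$, so $b=0$ and
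\[
\log H_i=\alpha_i+c(|v|^2+2q_i\phi).
\]
Let $\tp=\phi-\phi_\infty$. By the conservation of mass and \eqref{enlin},
\[
0\le\sum_i\iint(H_i-F_i^\infty)(\log H_i-\log F_i^\infty)=\Big(c-\frac12\Big)\int_\Omega|\na\tp|^2\le0 .
\]
Therefore $H=F^\infty$.

\smallskip\noindent\textbf{Step 4. Conclusion.}
The sequence $t_n$ was arbitrary, so $\|g\|_{L^2((t,t+1)\times\Omega\times\R^3)}\to0$ as $t\to\infty$. As in \eqref{lower}, Lemma \ref{LDG} gives $\|g(t)\|_m\to0$. By \eqref{equiv}, $\|F(t)-F^\infty\|_m\to0$. It remains to apply Theorem \ref{Tap} with the exponent $m$, starting from a sufficiently large Lebesgue point of $t\mapsto F(t)$.
\end{proof}

\end{document}
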